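\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{\bf L\'evy Flights of Species:\\ Adaptive Dynamics without Rare Mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long-term Darwinian evolution of a population of order $K$ individuals which reproduce, compete through a positive definite kernel, and may mutate at every birth. The mutation steps have the form $\sigma_KX$, where $\sigma_K\to0$ and $X$ has a power tail of index $\alpha\in(0,2)$. We prove that on the time scale $1/(K\sigma_K^\alpha)$ the population concentrates on finitely many species, and converges to a Markov jump process in which these species perform L\'evy flights, split, and go extinct. For $\alpha\ge1$ the limit jumps infinitely often in every time interval. The convergence holds from almost every initial trait and for all times, through every evolutionary branching. Under a lower bound on $\sigma_K$, it holds if and only if $K\sigma_K^\alpha\log K\to0$. The limit process converges to the evolutionarily stable distribution, which gives a criterion for lasting diversification. The main tool is an upper bound on the speed of evolution which is valid under arbitrary frequency-dependent selection and any amount of clonal interference.
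\end{abstract}

\section{Introduction}

This paper concerns the evolution, over long times, of a population whose mutations have heavy tails. The population is described by the birth, mutation and death point process of Fournier and M\'el\'eard \cite{FM} and Champagnat, Ferri\`ere and M\'el\'eard \cite{CFM}. Jourdain, M\'el\'eard and Woyczynski \cite{JMW} equipped this model with mutation steps attracted to a stable law. In their scaling each lineage performs a L\'evy flight on the ecological time scale, and the population converges to a fractional reaction-diffusion equation or to a superprocess. We ask what natural selection makes of such mutations on the much longer evolutionary time scale. Do species form? How do they move and split? For which relations between mutation size and population size is the answer valid?

\medskip\noindent
For light tails these questions are the subject of adaptive dynamics \cite{Metz,DL}. The theory is built on the assumption that the probability $u_K$ of a mutation at birth satisfies $Ku_K\log K\to0$, so that the fate of each mutant is settled before the next one appears. Under this assumption Champagnat \cite{C} derived the trait substitution sequence, and Champagnat and M\'el\'eard \cite{CM} derived the polymorphic evolution sequence, which describes evolutionary branching. The assumption has long been criticized \cite{WG}. Baar, Bovier and Champagnat \cite{BBC} obtained the canonical equation in a single limit with mutations that are both rare and small, and Champagnat and Hass \cite{CH} obtained it with frequent, very small mutations. Both results concern one dominant trait and do not describe branching.

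\medskip\noindent
A different line of work follows the logarithms of subpopulation sizes and arrives at deterministic limits. It includes power law mutation rates on discrete trait spaces \cite{CKS,Paul} and Hamilton--Jacobi equations \cite{CJ,CMMT1,CMMT2}. Heavy-tailed mutations have been treated in this way for deterministic equations in \cite{MM,Mi}.

\medskip\noindent
We show that, when the tails are heavy, a polymorphic adaptive dynamics appears even if \emph{every birth carries a mutation}. Let the steps be $\sigma_KX$, with $P(|X|>u)\sim cu^{-\alpha}$ and $\alpha\in(0,2)$. In the limit, the population is at each time a finite community in ecological equilibrium. A species with trait $x$, mass $\rho$ and selection gradient $g$ makes small jumps of size $h$ at a rate proportional to
\[
\rho\,[gh]_+\,\frac{dh}{|h|^{1+\alpha}} .
\]
For $\alpha>1$ this is a one-sided L\'evy flight of index $\alpha-1$, and it takes the place of the canonical equation. Larger jumps create and destroy species. We prove convergence for all times under the condition
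\[
K\sigma_K^\alpha\log K\to0 ,
\]
and we prove that this condition is necessary. We work with a real trait and a logistic, positive definite competition, without the allometric acceleration of \cite{JMW}. We also need a lower bound on $\sigma_K$, given in Example 2.1. Our hypotheses include the truncated and tempered L\'evy laws whose study is proposed at the end of \cite{JMW}.

\medskip\noindent
There are two difficulties. First, the population produces of order $K$ mutants per unit time. Those with small effects interfere with each other, in an environment shaped by several species, and cannot be followed one at a time. We control them by a general inequality, Theorem \ref{speed}: in any population of size $O(K)$, whatever the ecological feedback, mutations with law $M$ move the traits at speed at most $C\int(|h|+Kh^2)M(dh)$. Second, the limit has infinitely many jumps, and its transitions are discontinuous where a species is about to disappear. We prove that it never reaches such degenerate states, with no genericity assumption on the coefficients. The treatment of a single large mutation follows the classical argument of \cite{C,CM}.

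\medskip\noindent
Section 2 describes the model. Section 3 introduces the limit and states the three theorems. Section 4 collects the lemmas, and Section 5 contains the proofs of the theorems.

\section{Population point process}

The population is represented by the measure $\nu^K_t=\frac1K\sum_j\delta_{x_j}$, where the $x_j\in\R$ are the traits of the individuals alive at time $t$. An individual with trait $x$ gives birth at rate $b(x)$ and dies at rate $d(x)+U*\nu^K_t(x)$. With probability $1-p(x)$ its child has trait $x$. With probability $p(x)$ the child has trait $x+h$, where $h$ has law $M_K$. We write $r=b-d$ and $\langle\nu,f\rangle=\int f\,d\nu$.

\begin{itemize}
\item {\bf Assumption (H1).} The functions $b,d,p$ are Lipschitz, bounded, and bounded away from zero. The function $r$ is real-analytic with bounded second derivative. It is positive somewhere, and non-positive outside a compact interval $I$. The kernel $U$ is non-negative and real-analytic, and $U(x)=\int e^{i\xi x}\hat U(\xi)d\xi$, where $\hat U$ is even, positive, and $\int(1+\xi^2)\hat U(\xi)d\xi<\infty$.

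\item {\bf Assumption (H2).} There are numbers $\theta_K\to0$ with $\log(1/\theta_K)=o(K)$, and an absolutely continuous L\'evy measure $\ell$, such that $\theta_K^{-1}M_K\to\ell$ vaguely on $\R\setminus\{0\}$. Moreover $\lim_{\eps\to0}\limsup_{K\to\infty}\omega_K(\eps)=0$, where
\[
\omega_K(\eps)=\frac1{\theta_K}\bigg(\int_{|h|\le\eps}\Big(\frac{|h|}K+h^2\Big)M_K(dh)+M_K\big(|h|>1/\eps\big)\bigg).
\]

\item {\bf Assumption (H3).} $K\theta_K\log K\to0$.
\end{itemize}

The Gaussian kernel satisfies (H1). Under (H1), $U$ and $U'$ vanish at infinity, and $\|m\|_U^2=\langle m,U*m\rangle$ defines a norm on finite signed measures. The Cauchy--Schwarz inequality in the Fourier variable gives
\begin{equation}\label{CS}
\|(U*m)'\|_\infty\le C\|m\|_U .
\end{equation}
The number $\theta_K$ is the order of the probability of a macroscopic mutation. Assumption (H2) implies
\begin{equation}\label{m2}
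\int(h^2\wedge1)M_K(dh)\le C\theta_K,\qquad\text{hence}\qquad\int(|h|\wedge1)M_K(dh)\le C\sqrt{\theta_K}.
\end{equation}

\noindent{\it Example 2.1.} Let $M_K$ be the law of $\sigma_KX$, where $u^\alpha P(\pm X>u)\to c_\pm/\alpha$ with $c_\pm>0$ and $\alpha\in(0,2)$. Take $\theta_K=\sigma_K^\alpha$ and $\ell(dh)=c_\pm|h|^{-1-\alpha}dh$ on $\pm h>0$. Then $\int_{|h|\le\eps}h^2M_K(dh)\le C\theta_K\eps^{2-\alpha}$. The integral $\int_{|h|\le1}|h|M_K(dh)$ is of order $\theta_K$, $\theta_K\log(1/\theta_K)$ or $\sigma_K$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. So (H2) and (H3) hold when
\[
\begin{array}{rl}
e^{-o(K)}\le\sigma_K\ll(K\log K)^{-1/\alpha}&\quad\text{if }\alpha\le1,\\[2pt]
K^{-1/(\alpha-1)}\ll\sigma_K\ll(K\log K)^{-1/\alpha}&\quad\text{if }\alpha>1 .
\end{array}
\]
The lower bounds give (H2), and the upper bound is (H3). One may take $p\equiv1$.

\medskip\noindent{\it Example 2.2.} Let $\ell(dh)$ be $e^{-\lambda|h|}|h|^{-1-\alpha}dh$ or $\one_{\{|h|\le\lambda\}}|h|^{-1-\alpha}dh$, and let $M_K$ be the normalized restriction of $\ell$ to $\{|h|>\sigma_K\}$. The same ranges of $\sigma_K$ are admissible.

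\medskip\noindent{\it Example 2.3.} The rare mutations of \cite{C,CM} correspond to $M_K=(1-\theta_K)\delta_0+\theta_K\ell$, where $\ell$ is a probability measure.

\section{Evolutionary limit of the population point process}

We first describe the states of the limit. For a finite set $S\subset\R$, the matrix $U_S=(U(x-y))_{x,y\in S}$ is positive definite. Put
\[
\rho(S)=U_S^{-1}(r(x))_{x\in S},\qquad\mu_S=\sum_{x\in S}\rho_x(S)\delta_x,\qquad f_S=r-U*\mu_S .
\]
The invasion fitness $f_S$ vanishes on $S$. We call a nonempty $S$ a \emph{community}, and its points \emph{species}, if all the $\rho_x(S)$ are positive. A community lies in $I$. Covering $I$ by intervals on which $U(x-y)\ge U(0)/2$, we see that its total mass is at most a constant $\bar m$. Hence $f_S$, $f_S'$ and $f_S''$ are bounded uniformly over all communities.

The strictly convex function $\cE(\mu)=\frac12\|\mu\|_U^2-\langle\mu,r\rangle$ has a unique minimizer among the non-negative measures on a finite set $S$. We denote its support by $[S]$. The minimizer is $\mu_{[S]}$, and $[S]$ is characterized among the subsets of $S$ by
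\begin{equation}\label{KKT}
\rho_x([S])>0\ \text{ for }x\in[S],\qquad f_{[S]}\le0\ \text{ on }S .
\end{equation}
It is the outcome of Lotka--Volterra competition between the traits in $S$ \cite{CJR}. The minimizer $\mu^*$ of $\cE$ among all non-negative measures on $I$ is the \emph{evolutionarily stable distribution} \cite{JR}.

We identify sets of $n$ points with elements of $\Omega_n=\{x_1<\dots<x_n\}$. Degeneracies are detected by the function
\[
\Phi(S)=\prod_{J\subset S}\ \prod_{x\in J}(\det U_J)^2\rho_x(J)f_J'(x).
\]
By Cramer's rule each factor extends to a real-analytic function on $\R^n$. Our state space $\cS$ is the set of communities $S$ such that $\Phi(S\cup\{y\})\ne0$ for some $y\notin S$. It is the disjoint union of the open sets $\cS_n=\cS\cap\Omega_n$. The Hausdorff distance is denoted by $d_H$.

\begin{prop}\label{geom}
Assume (H1).

(i) The communities in $\Omega_n\setminus\cS_n$ lie in the zero set of a non-zero real-analytic function on $\R^n$. Every community which is close enough for $d_H$ to a given $S\in\cS_n$ belongs to $\cS_n$.

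(ii) If $S\in\cS$, then $\Phi(S\cup\{y\})\ne0$ and $[S\cup\{y\}]\in\cS$ for almost every $y$.

(iii) There is $c_0>0$ with the following property. If $S$ is a community, $x\in S$, $|h|\le c_0|f_S'(x)|$ and $f_S(x+h)>0$, then $[S\cup\{x+h\}]$ contains $x+h$ and does not contain $x$. Moreover, for each compact $\cC\subset\cS$ there is $h_0>0$ such that $[S\cup\{x+h\}]=(S\setminus\{x\})\cup\{x+h\}$ whenever $x\in S\in\cC$, $|h|\le h_0$ and $f_S(x+h)>0$.
\end{prop}

\begin{proof}
Since $r$ is bounded and $U,U'$ vanish at infinity, we have for $x\in J$
\begin{equation}\label{far}
\rho_x(J\cup\{y\})\to\rho_x(J),\qquad f'_{J\cup\{y\}}(x)\to f_J'(x)\qquad\text{as }|y|\to\infty .
\end{equation}

(i) For $J=\{x\}$ the product $\rho_x(J)f_J'(x)=r(x)r'(x)/U(0)$ is not identically zero. By \eqref{far} and induction, no factor of $\Phi$ is identically zero. So there is $y_0$ such that $S\mapsto\Phi(S\cup\{y_0\})$ is a non-zero analytic function, and it vanishes at the communities outside $\cS_n$. Next let communities $S_k$ converge to $S\in\cS_n$ for $d_H$. Any weak limit $\mu$ of $\mu_{S_k}$ is carried by $S$ and satisfies $r=U*\mu$ on $S$, so $\mu=\mu_S$. Thus $f_{S_k}\to f_S$ in $C^1$. The points of $S$ are simple zeros of $f_S$, so for large $k$ exactly one point of $S_k$ lies near each of them.

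(ii) Suppose $\Phi(S\cup\{y_0\})\ne0$. Consider the factor of $\Phi(S\cup\{y,y'\})$ indexed by $(J,x)$. By symmetry we may assume $x\ne y'$. Taking $y=y_0$ and $|y'|\to\infty$, we see from \eqref{far} that this factor is not identically zero in $(y,y')$. Hence $\Phi(S\cup\{y,y'\})\ne0$ for almost every $(y,y')$. Both claims follow, because the property $\Phi\neq0$ passes to subsets.

(iii) Write $y=x+h$, $g=f_S'(x)$ and $S'=[S\cup\{y\}]$. If $y\notin S'$, then $S'=S$, which contradicts \eqref{KKT}. Also by \eqref{KKT},
\[
\|\mu_{S'}-\mu_S\|_U^2=\langle\mu_{S'},f_S\rangle+\langle\mu_S,f_{S'}\rangle\le\bar mf_S(y)\le Cc_0g^2 .
\]
By \eqref{CS}, $|f_{S'}'-g|\le C\sqrt{c_0}\,|g|\le|g|/2$ between $x$ and $y$, if $c_0$ is small. So $f_{S'}$ cannot vanish at both points, and $x\notin S'$. On $\cC$ the gradients $|g|$ are bounded below, and $(S\setminus\{x\})\cup\{y\}$ is a community for small $h$. This gives the last claim.
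\end{proof}

For $S=\{x_1<\dots<x_n\}$ set
\[
q_i(S,h)=p(x_i)b(x_i)[\rho_{x_i}(S)]_+\frac{[f_S(x_i+h)]_+}{b(x_i+h)} ,
\]
and for $\varphi\in C^1_c(\cS)$ and $S\in\cS$ define
\begin{equation}\label{gen}
\cA\varphi(S)=\sum_{i=1}^n\int_\R\Big(\varphi\big([S\cup\{x_i+h\}]\big)-\varphi(S)\Big)q_i(S,h)\,\ell(dh).
\end{equation}
By Proposition \ref{geom} the integrand is $O(h^2\wedge1)$, locally uniformly in $S$. If $\Phi(S\cup\{y\})\ne0$, the inequality in \eqref{KKT} for the set $S\cup\{y\}$ is strict at the eliminated traits, because $f_J(x)=0$ with $x\notin J$ would imply $\rho_x(J\cup\{x\})=0$. So the map $[\,\cdot\,]$ is continuous at such sets, and $\cA\varphi$ is continuous on $\cS$.

\begin{thm}\label{limit}
Assume (H1), and let $\ell$ be an absolutely continuous L\'evy measure.

(i) For each $S_0\in\cS$, the martingale problem for $(\cA,C^1_c(\cS))$ has a unique solution $(S_t)$ up to its explosion time $\zeta$, the limit of the exit times from compact subsets of $\cS$.

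(ii) For every $n$ and Lebesgue-almost every $S_0\in\cS_n$, we have $\zeta=\infty$ a.s. In particular this holds for $S_0=\{x_0\}$, for almost every $x_0$ such that $r(x_0)>0$.

(iii) If $\zeta=\infty$ a.s.\ and the density of $\ell$ is bounded away from zero on bounded sets, then $\mu_{S_t}\to\mu^*$ weakly a.s.\ as $t\to\infty$.
\end{thm}

To express that all individuals are close to the species, we use the distance
\[
D(\nu,\mu)=d_{BL}(\nu,\mu)+d_H(\operatorname{supp}\nu,\operatorname{supp}\mu),
\]
where $d_{BL}$ is the bounded Lipschitz distance. The null measure is treated as an isolated point. Our main result is the following.

\begin{thm}\label{main}
Assume (H1) and (H2). Let $S_0\in\cS$ be such that $\zeta=\infty$ a.s., and let $D(\nu^K_0,\mu_{S_0})\to0$.

(i) If (H3) holds, the finite-dimensional distributions of $(\nu^K_{t/(K\theta_K)})_{t\ge0}$ converge, for the distance $D$, to those of $(\mu_{S_t})_{t\ge0}$.

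(ii) If (H3) fails and $\ell$ has a positive density, then for all small $t>0$ the measure $\nu^K_{t/(K\theta_K)}$ does not converge in law to $\mu_{S_t}$, even for the weak topology.
\end{thm}

\noindent{\it Remark 3.1.} As $h\to0$, $q_i(S,h)=p(x_i)\rho_{x_i}(S)[f_S'(x_i)h]_++O(h^2)$. In Example 2.1 each species therefore jumps infinitely often when $\alpha\ge1$, and its small jumps have index $\alpha-1$. The loss of one unit comes from the probability that a mutant invades. There is no drift.

\medskip\noindent{\it Remark 3.2.} The measure $\mu^*$ is a single atom if and only if
\[
r(y)\le r(x^*)\,U(y-x^*)/U(0)\quad\text{for all }y,
\]
where $x^*$ is a maximum point of $r$. Otherwise, by Theorem \ref{limit} (iii), a population started from one species branches with probability one, and eventually remains polymorphic. This criterion is global, unlike the second order criterion for light tails in \cite{Metz,CM}.

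\medskip
The small mutations are controlled by the next theorem, which does not use (H1)--(H3). For a finite family of traits $(x_j)$ define its \emph{edge}
\[
e=\inf\Big\{a\ge0:\ \sum_j(x_j-a)_+\le1\Big\}.
\]
The mean trait of $n$ individuals is at most $e+1/n$, and at most $1/a$ individuals lie beyond $e+a$.

\begin{thm}\label{speed}
Let $B,K\ge1$. Consider a finite population in which an individual with trait $x$ gives birth at rate $b_t(x)$ and dies at rate $d_t(x)$, where $b_t$ and $d_t$ are arbitrary predictable random functions. With probability $p(x)$ a child is displaced by an independent step with law $M$. Suppose that all initial traits are non-positive and that, up to and including a stopping time $\varsigma$, the population size is at most $BK$ and
\[
0\le b_t\le B,\qquad1/B\le d_t\le B,\qquad b_t-d_t\ \text{ is $B$-Lipschitz.}
\]
Then, with a constant $C$ depending only on $B$, the edge satisfies
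\[
E\big(e(t\wedge\varsigma)\big)\le Ct\int_\R\big(|h|+Kh^2\big)M(dh),\qquad t\ge0 .
\]
\end{thm}

\noindent{\it Remark 3.3.} An isolated mutation of size $h$ fixes with probability of order at most $1/K+|h|$. The bound is the speed obtained by adding up such mutations as if they never met. Its first term has the order of the neutral substitution speed, and its second that of the canonical equation. So neither interference nor ecological feedback can gain more than a constant factor.

\section{Auxiliary Lemmas}

The first two lemmas concern a Lyapunov function for Theorem \ref{speed}. Let $\kappa(z)=1/(1+K|z|)$. For a family of traits $\xi=(x_j)$ and a threshold $a\ge0$, put
\[
T_a(x)=\sum_{x_i\le a}\kappa(x-x_i),\qquad w_a(x)=\frac1{T_a(x)},\qquad Y_a(\xi)=\sum_{x_j>a}w_a(x_j)\in[0,\infty].
\]
One may think of $w_a(x)$ as a bound on the chance that an individual at $x$ outcompetes all those below $a$. Its form was suggested by the level construction of Kurtz and Rodrigues \cite{KR}, which is not used in the proofs. With $y_0=1/(8B^3)$, set
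\[
\Gamma(y)=1-(1-y/y_0)_+^2,\qquad\Psi(\xi)=\int_0^\infty\Gamma(Y_a(\xi))\,da .
\]
Both $w_a(x)$ and $Y_a$ are non-increasing and right-continuous in $a$. Since $\kappa(z)\kappa(z')\le\kappa(z+z')$,
\begin{equation}\label{harnack}
\kappa(x-x')\,w_a(x)\le w_a(x')\qquad\text{for all }x,x'.
\end{equation}

\begin{lem}\label{faithful}
Let $L_0$ be the generator of births without mutation and of deaths, with rates as in Theorem \ref{speed}. If $\xi$ has at most $BK$ members, then $L_0\Gamma(Y_a)\le0$ for every $a\geq 0$.
\end{lem}

\begin{proof}
If $Y_a\ge y_0$, then $\Gamma(Y_a)$ is maximal and there is nothing to prove. Assume $Y_a<y_0$. Let $j$ range over the individuals above $a$, and $i$ over the others. Write $T_j=T_a(x_j)\ge8$, $w_j=1/T_j$, $\kappa_{ij}=\kappa(x_j-x_i)$, and $f_k=b_k-d_k$ for the growth rate of individual $k$.

A birth or a death at $j$ changes $Y_a$ by $\pm w_j$. A birth or a death at $i$ changes each $T_j$ by $\pm\kappa_{ij}$, and
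\[
\frac1{T_j+\kappa_{ij}}-w_j\le-\kappa_{ij}w_j^2+\kappa_{ij}w_j^3,\qquad
\frac1{T_j-\kappa_{ij}}-w_j\le\kappa_{ij}w_j^2+2\kappa_{ij}w_j^3 .
\]
Using $\sum_i\kappa_{ij}w_j=1$ and $\kappa_{ij}|f_j-f_i|\le B/K$, we get
\[
L_0Y_a\le\sum_jw_j^2\Big(\sum_i\kappa_{ij}(f_j-f_i)+3B\Big)\le4B^2\sum_jw_j^2 .
\]
The function $\Gamma$ is concave, $0\le\Gamma'\le2/y_0$, and for the death of $j$ we have exactly
\[
\Gamma(Y_a-w_j)=\Gamma(Y_a)-\Gamma'(Y_a)w_j-w_j^2/y_0^2 .
\]
Therefore $L_0\Gamma(Y_a)\le\big(8B^2/y_0-1/(By_0^2)\big)\sum_jw_j^2=0$.
\end{proof}

Let $\xi^{x}$ denote the family $\xi$ with one more individual at $x$.

\begin{lem}\label{mutation}
For every $\xi$ and every $h\in\R$,
\[
\sum_k\big(\Psi(\xi^{x_k+h})-\Psi(\xi^{x_k})\big)_+\le\frac2{y_0}\big(8|h|+4Kh^2\big).
\]
\end{lem}

\begin{proof}
The quantities $T_a$, $w_a$ and $Y_a$ refer to $\xi$ unless another family is indicated. Let $l=|h|$, let $a_*$ be the least $a\ge0$ with $Y_a\le1$, and write $w_*=w_{a_*}$. Thus
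\begin{equation}\label{astar}
\sum_{x_j>a_*}w_*(x_j)\le1 .
\end{equation}
Adding an individual raises $T_a$ by at most $1$, so $Y_a(\xi^{x_k})<y_0$ implies $Y_a\le2y_0$. For $a<a_*$ the value $\Gamma(Y_a(\xi^{x_k}))$ is therefore already maximal. It suffices to prove that
\[
\sum_k\int_{a_*}^\infty R_{k,a}\,da\le8l+4Kl^2,\qquad\text{where }R_{k,a}=\big(Y_a(\xi^{x_k+h})-Y_a(\xi^{x_k})\big)_+ .
\]

We first show that
\begin{equation}\label{Q}
Q:=\int_{a_*}^\infty\sum_{x_j>a}\big(w_a(x_j+l)-w_a(x_j)\big)\,da\le2l .
\end{equation}
For $x=x_j>a\geq a_*$ and $x'=x+l$,
\[
w_a(x')-w_a(x)=Kl\,w_a(x)w_a(x')\sum_{x_i\le a}\kappa(x-x_i)\kappa(x'-x_i).
\]
The term with index $i$ is present for a range of $a$ of length at most $x-x_i$. Since $K(x-x_i)\kappa(x-x_i)\le1$ and $w_a\le w_*$, the integral over $a\in[a_*,x)$ is at most
\[
l\,w_*(x)\sum_{x_i<x}\kappa(x'-x_i)w_*(x').
\]
The terms with $x_i\le a_*$ add up to $1$. By \eqref{harnack} and \eqref{astar}, the others add up to at most $1$. Summing over $j$ gives \eqref{Q}. We now distinguish four cases.

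\smallskip
(a) Both $x_k$ and $x_k+h$ exceed $a$. Since $w_a$ increases on $[a,\infty)$, we have $R_{k,a}\le w_a(x_k+l)-w_a(x_k)$. This case contributes at most $Q$.

\smallskip
(b) Both are at most $a$. Then
\[
R_{k,a}\le\sum_{x_j>a}w_a(x_j)^2\big(\kappa(x_j-x_k)-\kappa(x_j+l-x_k)\big).
\]
After summation over $k$, the term with index $j$ is at most
\[
w_a(x_j)^2\big(T_a(x_j)-T_a(x_j+l)\big)\le w_a(x_j+l)-w_a(x_j).
\]
This case also contributes at most $Q$.

\smallskip
(c) $x_k+h\le a<x_k$. Then $R_{k,a}=0$.

\smallskip
(d) $x_k\le a<x_k+h$. By \eqref{harnack} and $Y_a\le1$,
\[
R_{k,a}\le w_a(x_k+h)+\sum_{x_j>a}w_a(x_j)^2\kappa(x_j-x_k)\le w_*(x_k+h)+w_*(x_k).
\]
The range of $a$ has length at most $l$, and it is empty unless $x_k>a_*-l$. By \eqref{harnack} and \eqref{astar}, the parents with $x_k>a_*$ contribute at most $l(2+Kl)$. If $N$ individuals lie in $(a_*-l,a_*]$, each of them satisfies $w_*(x_k)\le(1+Kl)/N$ and $w_*(x_k+h)\le(1+2Kl)/N$. Together they contribute at most $l(2+3Kl)$. Adding the four cases finishes the proof.
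\end{proof}

The next four lemmas concern the ecological time scale. We call $n(t)$ a \emph{birth and death process} if it jumps by $\pm1$ with predictable intensities $n(t-)\lambda^\pm(t)$. Its \emph{growth rate} is $\lambda^+-\lambda^-$. Distinct processes are assumed not to jump simultaneously. The number of descendants of any group of individuals is such a process, and its rates are the averages of the individual rates.

For a finite set $S$ let $z^*\in\R_+^S$ be the weights of $\mu_{[S]}$. We use the Lotka--Volterra growth rates and Volterra's function,
\[
F_x(z)=r(x)-\sum_{y\in S}U(x-y)z_y,\qquad W_S(z)=\sum_{x\in S}\Big(z_x-z^*_x-z^*_x\log\frac{z_x}{z^*_x}\Big),
\]
where the logarithmic term is omitted if $z_x^*=0$.

\begin{lem}\label{eco}
Given $S$, $B$, $R$ and $\eta\in(0,1)$, there are $\eta_1,c,T>0$ such that the following holds for large $K$. Let $(Kz_x)_{x\in S}$ be birth and death processes with $W_S(z(0))\le R$. Suppose that before a stopping time $\varsigma$ their rates are at most $B$ and their growth rates are within $\eta_1$ of $F_x(z)$. Then, with probability at least $1-e^{-cK}$,
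\[
W_S(z(t))\le2\eta+W_S(z(0))\one_{\{t<T\}}\qquad\text{for all }t\le\varsigma\wedge e^{cK}.
\]
The constants are uniform for $S$ in a compact subset of $\cS$.
\end{lem}

\begin{proof}
By \eqref{KKT}, $\sum_x(z_x-z_x^*)F_x(z)\le-(z-z^*)^{\top}U_S(z-z^*)$. So if $\eta_1$ is small and $K$ is large, the drift of $W_S(z)$ is at most a constant $-2c_1<0$ on the compact set $\{\eta\le W_S\le R+2\}$. There $W_S(z)$ makes jumps of size $O(1/K)$ at rate $O(K)$. For small $c_2>0$, the process $\exp(c_2K(W_S(z(t))+c_1t))$ is thus a supermartingale while $z$ stays in this set.

It follows that an excursion of $W_S$ above $\eta$ exceeds its starting value by $\eta/2$ with probability at most $e^{-c_2K\eta/2}$. It also follows that the initial excursion lasts longer than $T=(R+1)/c_1$ with exponentially small probability. The expected number of excursions before time $e^{cK}$ is $O(Ke^{cK})$. Take $c$ small.
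\end{proof}

\begin{lem}\label{freeze}
Assume (H1), (H3) and \eqref{m2}. Fix $A,B,\gamma>0$, and stop the process if its mass exceeds $B$. With probability tending to $1$, uniformly in the initial state, every individual alive before time $A\log K$ has its trait within $\gamma$ of that of its ancestor at time $0$.
\end{lem}

\begin{proof}
Fix $\eps\in(0,1)$. By \eqref{m2}, the probability of a mutation larger than $\eps$ in this period is $O(K\theta_K\log K)$, which tends to $0$. So we may suppress such mutations. Let $\beta=(\log K)/(4\eps)$, and let $Z_t=\sum_je^{\beta u_j}$, where $u_j$ is the distance from the trait of $j$ to that of its ancestor. For large $K$,
\[
\int_{|h|\le\eps}(e^{\beta|h|}-1)M_K(dh)\le C\beta K^{1/4}\sqrt{\theta_K}\le1 .
\]
Hence $e^{-2\|b\|_\infty t}Z_t$ is a supermartingale. The probability that $Z$ reaches $e^{\beta\gamma}$ before time $A\log K$ is at most $BK^{1+2A\|b\|_\infty-\gamma/(4\eps)}$. Take $\eps$ small.
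\end{proof}

\begin{lem}\label{exclusion}
Let $n$ and $n'$ be birth and death processes. Suppose that $\lambda^+\le B$ and $1/B\le\lambda^-\le B$ for both of them before a stopping time $\varsigma$.

(i) If $1\le n\le N$ before $\varsigma$, then $E\varsigma\le C(B,N)$.

(ii) If, before $\varsigma$, we have $1\le n,n'\le BK$ and the growth rate of $n'$ exceeds that of $n$ by at least $\gamma>0$, then $E\varsigma\le C(B,\gamma)\log K$ for $K\ge2$.
\end{lem}

\begin{proof}
Let $v=1/(2B^2)$. The drift of $v^n$ is
\[
nv^{n-1}(1-v)(\lambda^--v\lambda^+)\ge nv^{n-1}(1-v)/(2B).
\]
Since $0\le v^n\le1$, this proves (i). The drift of $\log(1+n)$ is the growth rate of $n$ plus $O(1/n)$. So the drift of $\log(1+n)-\log(1+n')$ is bounded, and it is at most $-\gamma/2$ when $n$ and $n'$ both exceed some $N(B,\gamma)$. For a large constant $\Lambda$, the process
\[
\log(1+n)-\log(1+n')-\Lambda(v^n+v^{n'})
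\]
then has drift at most $-\gamma/2$ before $\varsigma$. It is bounded by $C\log K$, which proves (ii).
\end{proof}

The following lemma is the three-phase invasion argument of \cite{C,CM}, adapted to traits which are only approximately constant.

\begin{lem}\label{invasion}
Assume (H1)--(H3). Let $S\in\cS$ and $y\notin S$ satisfy $\Phi(S\cup\{y\})\ne0$. There is $A>0$ with the following property. If $\nu_0^K=\nu_K+\frac1K\delta_{y_K}$, with $D(\nu_K,\mu_S)\to0$ and $y_K\to y$, then $\nu^K_{A\log K}$ converges in law for $D$. The limit is $\mu_{[S\cup\{y\}]}$ with probability $[f_S(y)]_+/b(y)$, and $\mu_S$ otherwise.
\end{lem}

\begin{proof}
Let $S^+=S\cup\{y\}$. As noted after \eqref{gen}, $f_S(y)\ne0$, and $f_{[S^+]}\le-2c_3<0$ on $S^+\setminus[S^+]$. Divide the population by ancestry into classes indexed by $S^+$. By Lemma \ref{freeze} we may assume that the traits in class $x$ are $x+o(1)$ up to time $A\log K$, as long as the total mass stays bounded. In each phase below, Lemma \ref{eco} provides such a bound.

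Fix a small $\eps>0$. If $\eps'\in(0,\eps)$ is small enough, Lemma \ref{eco} applied to $S$ keeps the resident masses within $\eps$ of $\rho(S)$ until the mutant class reaches size $\eps'K$. During this phase the mutant class can be coupled between two linear birth and death processes with constant birth rates $b(y)+O(\eps)$ and growth rates $f_S(y)+O(\eps)$. Hence, outside an event of probability $O(\eps)+o(1)$, it dies out or reaches $\eps'K$ before time $2(\log K)/|f_S(y)|$. The second outcome has probability $[f_S(y)]_+/b(y)+O(\eps)+o(1)$.

If the mutant class dies out, Lemma \ref{eco} for $S$, with $\eta$ arbitrarily small, shows that the masses converge to $\rho(S)$. If it reaches $\eps'K$, we apply Lemma \ref{eco} to $S^+$. After a bounded time the masses stay as close as we wish to the weights of $\mu_{[S^+]}$. The classes outside $[S^+]$ then have growth rates at most $-c_3$. By a first moment bound they disappear within time $2(\log K)/c_3$, with probability tending to $1$. Take $A=1+2/|f_S(y)|+2/c_3$, and let $\eps\to0$.
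\end{proof}

The last lemma will keep the limit process away from degenerate states. It is an analogue, for jump processes, of Aizenman's argument \cite{Ai} on the avoidance of sets by measure preserving flows. Let $\cN_1,\cN_2,\dots$ be independent Poisson measures on $\R_+\times\R\times\R_+$ with intensity $dt\,\ell(dh)\,du$.

\begin{lem}\label{avoid}
For $1\le i\le n$, let $k_i:\R^n\times[-1,1]\to\R_+$ be measurable, with $k_i(x,h)\le C|h|$ and $|k_i(x,h)-k_i(x',h)|\le C|h|\,|x-x'|$. The equation
\begin{equation}\label{sde}
X^i_t=X^i_0+\int_0^t\!\int_{|h|\le1}\int_0^\infty h\,\one_{\{u\le k_i(X_{s-},h)\}}\,\cN_i(ds,dh,du)
\end{equation}
has a pathwise unique solution. Suppose that $X_0$ has a density. Then each $X_t$ has a density. Moreover, for any non-zero real-analytic $F$ on $\R^n$ and any $T$, the closure of $\{X_t:t\le T\}$ a.s.\ does not meet $\{F=0\}$.
\end{lem}

\begin{proof}
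Since $\int_{|h|\le1}h^2\ell(dh)<\infty$, Gronwall's lemma applies to $E\sup_{s\le t}|X_s-X'_s|$, as in \cite{Gr}. It gives uniqueness. It also shows that the solutions obtained by deleting the jumps with $|h|<\eps$ converge to a solution as $\eps\to0$.

By decomposing the law of $X_0$, we may assume that its density is bounded by a constant $B$. The density of the truncated process solves
\[
\partial_tm(x)=\sum_i\int_{\eps\le|h|\le1}\big(k_i(x-h\mathbf e_i,h)m(x-h\mathbf e_i)-k_i(x,h)m(x)\big)\ell(dh),
\]
where $(\mathbf e_i)$ is the standard basis. By the Lipschitz bound, $Be^{C't}$ is a supersolution, with $C'$ independent of $\eps$. So the density of $X_t$ is bounded on $[0,T]$.

At any zero of $F$, some partial derivative of $F$, possibly of order zero, vanishes and has non-zero gradient. So $\{F=0\}$ is covered by countably many compact pieces $\Sigma$ of smooth hypersurfaces. For one of them let $V_\eps=1\wedge(2-\operatorname{dist}(\cdot,\Sigma)/\eps)_+$. Then $\|V_\eps\|_{L^1}\le C\eps$ and $\|\nabla V_\eps\|_{L^1}\le C$. The process $X$ is a pure jump process of finite variation, so
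\begin{align*}
P\Big(\inf_{t\le T}\operatorname{dist}(X_t,\Sigma)<\eps\Big)
&\le EV_\eps(X_0)+E\sum_{t\le T}|V_\eps(X_t)-V_\eps(X_{t-})|\\
&\le C\eps+C\int_{|h|\le1}(|h|\wedge\eps)\,|h|\,\ell(dh).
\end{align*}
This tends to $0$ with $\eps$, by dominated convergence.
\end{proof}

\section{Proofs of the Theorems}

\paragraph{Proof of Theorem \ref{speed}.}
Initially $\Psi=0$. A birth with mutation is a birth without mutation followed by a displacement of the child. By Lemmas \ref{faithful} and \ref{mutation}, the drift of the non-negative process $\Psi$ before $\varsigma$ is at most
\[
\frac{2B}{y_0}\int\big(8|h|+4Kh^2\big)M(dh).
\]
It remains to check that $e\le\Psi$. If $x_j>a$, then $T_a(x_j)\le BK\kappa(x_j-a)\le B/(x_j-a)$. So for $0\le a<e$ we have $Y_a\ge B^{-1}\sum_j(x_j-a)_+\ge1/B\ge y_0$, and $\Gamma(Y_a)=1$. \hfill$\square$

\paragraph{Proof of Theorem \ref{limit}.}
The proof has four steps.

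\medskip\noindent{\bf Step 1.} We construct the process from the measures $\cN_i$. At an atom $(t,h,u)$ of $\cN_i$, if $S_{t-}=\{x_1<\dots<x_n\}$, $i\le n$ and $u\le q_i(S_{t-},h)$, the process jumps to $[S_{t-}\cup\{x_i+h\}]$.

Since $f_S(x_i+h)=h\int_0^1f_S'(x_i+vh)dv$, the functions $k_i=\chi q_i$ satisfy the assumptions of Lemma \ref{avoid} for any Lipschitz cutoff $\chi$ with compact support in $\Omega_n$. On a compact subset of $\cS$, the rates $q_i$ are bounded, so the relevant atoms with $|h|>h_0$ occur at a discrete set of times. By Proposition \ref{geom} (iii), between these times the process solves an equation of the form \eqref{sde}. By Proposition \ref{geom} (ii), its jumps a.s.\ land in $\cS$. This gives existence and pathwise uniqueness up to $\zeta$. Solutions of the stopped martingale problem are weak solutions of the stopped equation \cite{Ku}, and (i) follows.

\medskip\noindent{\bf Step 2.} Decrease $c_0$ so that $c_0\|f_S'\|_\infty\le1$ and $c_0\|f_S''\|_\infty\le1/2$ for all communities. Call a jump \emph{short} if $|h|\le c_0|f_S'(x_i)|$, and \emph{long} otherwise. For a long jump, Taylor's formula gives $[f_S(x_i+h)]_+\le C(h^2\wedge1)$. So long jumps occur at a rate which is bounded uniformly over all communities.

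A long jump adds at most one species. By Proposition \ref{geom} (iii), a short jump replaces $x_i$ by $x_i+h$, and may also remove other species. Call \emph{event} a long jump, or a short jump which removes other species. We conclude that only finitely many events occur before $\zeta\wedge T$, for any $T$.

Between two events, species do not merge. Indeed, let $g$ be the gap between two neighboring species. By Rolle's theorem $|f_S'|\le\|f_S''\|_\infty\,g$ at both of them. A short jump of either one has $|h|\le g/2$, changes $\log g$ by at most $2|h|/g$, and has $q_i\le Cg|h|$. So the total variation of $\log g$ up to the next event, or up to $\zeta\wedge T$, has mean at most $CT\int_{|h|\le1}h^2\ell(dh)$. As communities lie in $I$, the path between two events stays in a compact subset of $\Omega_n$.

\medskip\noindent{\bf Step 3.} Give $S_0$ a density on $\cS_n$. Until the first event, or until $\zeta\wedge T$, the process coincides with the solution $X$ of \eqref{sde} for $k_i=\chi q_i$, as long as it stays in $\{\chi=1\}$. Take a sequence of cutoffs $\chi$ exhausting $\Omega_n$. By Step 2, the closure of this part of the path is a compact subset of $\Omega_n$, on which all weights $\rho_x$ are non-negative. By Lemma \ref{avoid} it avoids the zeros of $\Phi$ and those of the function in Proposition \ref{geom} (i). It is therefore a compact subset of $\cS_n$, and there is no explosion before the first event.

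Let $y$ be the mutant trait at the first event, and $S_-$ the state just before it. For a Lebesgue null set $N\subset\R^{n+1}$, the probability that $(S_-,y)\in N$ and that the path has stayed in $\{\chi=1\}$ is at most
\[
\sum_i\int_0^TE\int\one_N(X_t,X^i_t+h)\,(\chi q_i)(X_t,h)\,\ell(dh)\,dt .
\]
This is zero, because $X_t$ and $\ell$ have densities. The new state consists of some of the coordinates of $(S_-,y)$, so its law is absolutely continuous on each $\cS_m$. We can thus repeat the argument after each event. There are finitely many events, so $\zeta>T$ a.s. Choosing a positive density for $S_0$ proves (ii).

\medskip\noindent{\bf Step 4.} Let $G(S)=\cE(\mu_S)-\cE(\mu^*)$. A jump to $[S\cup\{y\}]$ lowers $G$ by at least $f_S(y)^2/(2U(0))$, as one sees by minimizing $\cE(\mu_S+u\delta_y)$ over $u\ge0$. In particular $\cE(\mu_{S_t})\le\cE(\mu_{S_0})<0$, so the total mass of $\mu_{S_t}$ is bounded below.

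By convexity, $G(S)\le\langle\mu^*,f_S\rangle\le C\max_If_S$. Since $f_S$ is uniformly Lipschitz, $f_S\ge cG(S)$ on a subinterval of $I$ of length $cG(S)$. So jumps which lower $G$ by at least $cG^2$ occur at rate at least $cG^2$. By Jensen's inequality,
\[
EG(S_t)\le G(S_0)-c\int_0^t\big(EG(S_s)\big)^4ds .
\]
As $G(S_t)$ is non-negative and non-increasing, it tends to $0$ a.s. Every weak limit point of $\mu_{S_t}$ then minimizes $\cE$, which proves (iii). \hfill$\square$

\paragraph{Proof of Theorem \ref{main}.}
The proof has five steps. In the first four we assume (H3), and we set $T_K=(\log K/(K\theta_K))^{1/2}$, so that
\[
\log K\ll T_K\ll1/(K\theta_K)\le e^{o(K)} .
\]
For $\eps\in(0,1)$ let $\tau_\eps$ be the time of the first mutation with $|h|>\eps$. Let $\tau^*$ be the first time at which the total mass exceeds $\bar m+1$.

\medskip\noindent{\bf Step 1.} We show that small mutations hardly move the species. In this step and the next, we work with the process in which steps larger than $\eps$ are replaced by $0$. It agrees with the original one before $\tau_\eps$. Fix a compact set $\cC\subset\cS$. Constants may depend on $\cC$, but not on $\eps$. Start from a state $\nu$ such that $\delta_0=D(\nu,\mu_S)$ is small, for some $S\in\cC$.

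For $x\in S$, let class $x$ consist of the descendants of the individuals initially near $x$. Let $Kz_x(t)$ be its size, and put
\[
e_x(t)=\max_\pm\ \inf\Big\{a\ge0:\sum_{j\in\text{class }x}\big(\pm(x_j-x)-a\big)_+\le1\Big\}.
\]
Let $\varsigma$ be the first time at which $W_S(z)>3\eta$ or $\max_xe_x>\Delta$. Before $\varsigma$, the mean distance of class $x$ to the point $x$ is at most $e_x+C/K$. Its growth rate is thus within $C(\Delta+1/K)$ of $F_x(z)$. We choose $\eta$ and then $\Delta$ so small that, for large $K$:
\begin{itemize}
\item Lemma \ref{eco} applies up to $\varsigma$, with this $\eta$ and with $R=1$;
\item the total mass is at most $\bar m+1$ up to and including $\varsigma$;
\item before $\varsigma$, the derivative of $r-U*\nu^K_t$ on $[x-4\Delta,x+4\Delta]$ has the sign of $f_S'(x)$ and modulus at least a constant $c_4>0$;
\item the sets obtained by moving each point of some $S\in\cC$ by at most $4\Delta$ form a compact subset of $\cS$.
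\end{itemize}
We apply Theorem \ref{speed} to each class in both directions, with the origin placed at $x\pm\delta_0$. This gives
\begin{equation}\label{edge}
Ee_x(t\wedge\varsigma)\le\delta_0+CK\theta_Kt\,\omega_K(\eps).
\end{equation}
By Lemma \ref{eco}, if $\delta_0$ is small, the stop is caused by $W_S$ before time $1/(K\theta_K)$ with probability at most $e^{-cK}$. So by Markov's inequality,
\begin{equation}\label{exit}
P(\varsigma\le t)\le C\big(\delta_0+K\theta_Kt\,\omega_K(\eps)\big)+e^{-cK},\qquad t\le1/(K\theta_K).
\end{equation}

\medskip\noindent{\bf Step 2.} We show that selection concentrates each class. For $\delta>0$, let $G_\delta(t)$ be the event that each class has diameter less than $\delta$ at time $t$, and that $D(\nu^K_t,\mu_{S'})<\delta$ for some $S'\in\cS$. We claim that
\begin{equation}\label{purge}
P\big(\{\varsigma>t\}\setminus G_\delta(t)\big)\to0\qquad\text{as }K\to\infty,
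\end{equation}
uniformly in $S\in\cC$, $\nu$, $\eps$ and $t\ge T_K$.

Fix $\gamma\in(0,\Delta)$ and $A>0$, and set $t_0=t-2A\log K$ and $t_1=t-A\log K$. We stop at $\varsigma$. By Lemma \ref{freeze} we may also stop if a trait moves by more than $\gamma$ from that of its ancestor at time $t_0$.

Consider first the members of class $x$ which are outside $[x-3\Delta,x+3\Delta]$ at time $t_0$. Their descendants stay farther than $2\Delta$ from $x$. Since $e_x\le\Delta$, there are at most $2/\Delta$ of them. By Lemma \ref{exclusion} (i), they are extinct at time $t_1$ with probability tending to $1$.

Next divide $[x-3\Delta,x+3\Delta]$ into intervals of length at most $\gamma$. If two of them are at distance at least $3\gamma$, the descendants of their occupants at time $t_0$ have growth rates which differ by at least $c_4\gamma$, with a fixed sign. By Lemma \ref{exclusion} (ii), the probability that both groups survive until $t_1$, for some such pair, is at most $C_\gamma/A$.

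Outside these events, each class stays in an interval of length $7\gamma$ during $[t_1,t]$. Let $S'$ consist of one trait from each class at time $t_1$. If $\gamma$ is small enough in terms of $\delta$, Lemma \ref{eco} applied to $S'$ from time $t_1$ shows that $G_\delta(t)$ holds with probability tending to $1$. Letting $K\to\infty$ and then $A\to\infty$ proves \eqref{purge}.

By a diagonal argument, for every sequence $\delta_K$ tending to $0$ slowly enough, the probability in \eqref{purge} with $\delta=\delta_K$ is at most $\delta_K$, for each $\cC$ and all large $K$. Fix such a sequence with $\delta_K\ge1/K$ and $\delta_K>D(\nu_0^K,\mu_{S_0})$. Let $\pi_K\nu$ be the first element $S'$ of a fixed dense sequence in $\cS$ such that $D(\nu,\mu_{S'})<\delta_K$. If there is none, let $\pi_K\nu=\partial$, the point at infinity of $\cS$. We set $d_H(\partial,\cdot)=1$, and test functions vanish at $\partial$.

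On $G_{\delta_K}(t)\cap\{\varsigma>t\}$ we have $d_H(\pi_K\nu^K_t,S)\le\max_xe_x(t)+C\delta_K$. Combining this with \eqref{edge} and \eqref{exit}, we obtain for the original process
\begin{equation}\label{quiet}
\begin{split}
P_\nu(\tau^*\le t,\ \tau^*<\tau_\eps)+E_\nu\big(1\wedge d_H(\pi_K\nu^K_t,S)&;\ \tau_\eps>t\big)\\
&\le C\big(D(\nu,\mu_S)+\delta_K+K\theta_Kt\,\omega_K(\eps)\big).
\end{split}
\end{equation}
This holds for large $K$, all $S\in\cC$ and $T_K\le t\le1/(K\theta_K)$. After increasing $C$, it holds for all $\nu$.

Before $\tau^*$, mutations larger than a fixed $\eps$ occur at rate $O(K\theta_K)$. So \eqref{quiet} has the following consequence. If $S\in\cS$, $D(\nu^K_0,\mu_S)\to0$ and $T_K\le t=o(1/(K\theta_K))$, then
\begin{equation}\label{stay}
P(\tau_\eps\wedge\tau^*\le t)\to0\qquad\text{and}\qquad\pi_K\nu^K_t\to S\ \text{ in probability.}
\end{equation}

\medskip\noindent{\bf Step 3.} We identify the generator. Choose $s_K\to0$ such that $\delta_K+K\theta_KT_K=o(s_K)$. We claim that for $\varphi\in C^1_c(\cS)$,
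\begin{equation}\label{onestep}
E_\nu\varphi\big(\pi_K\nu^K_{s/(K\theta_K)}\big)=\varphi(S)+s\,\cA\varphi(S)+o(s_K),
\end{equation}
uniformly over $S\in\cC$, $D(\nu,\mu_S)<\delta_K$ and $s\in[s_K,2s_K]$. Since $\cA\varphi$ is continuous, it is enough to prove this along sequences of such data whose communities $S_K$ converge to some $S\in\cC$.

Put $t=s/(K\theta_K)$ and $H=\varphi(\pi_K\nu^K_t)-\varphi(S_K)$, and fix $\eps$. By Proposition \ref{geom} (i), $|H|\le C(1\wedge d_H(\pi_K\nu^K_t,S_K))$. By \eqref{quiet}, the complement of $\{\tau_\eps\le t\wedge\tau^*\}$ contributes at most $C(\delta_K+s\,\omega_K(\eps))$ to $E|H|$. The compensation formula and the Markov property at $\tau_\eps$ give
\begin{multline}\label{comp}
\frac1sE\big(H;\ \tau_\eps\le t\wedge\tau^*\big)
=\int_0^1E\bigg(\one_{\{\tau_\eps\wedge\tau^*>vt\}}\int\nu^K_{vt}(dx)\,p(x)b(x)\\
\times\int_{|h|>\eps}\frac{M_K(dh)}{\theta_K}\,H_{K,v}\Big(\nu^K_{vt}+\frac1K\delta_{x+h}\Big)\bigg)dv,
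\end{multline}
where $H_{K,v}(\nu')=E_{\nu'}\varphi(\pi_K\nu^K_{(1-v)t})-\varphi(S_K)$. The steps with $|h|>1/\eps$ contribute at most $C\omega_K(\eps)$.

Fix $v\in(0,1)$. By \eqref{stay}, the indicator tends to $1$ and $D(\nu^K_{vt},\mu_S)\to0$, in probability. Let $y$ be as in Proposition \ref{geom} (ii), and let $D(\nu_K,\mu_S)\to0$ and $y_K\to y$. We apply Lemma \ref{invasion} up to time $A\log K$, and then \eqref{stay} for the remaining time, which exceeds $T_K$. This yields
\[
H_{K,v}\Big(\nu_K+\frac1K\delta_{y_K}\Big)\to\frac{[f_S(y)]_+}{b(y)}\Big(\varphi([S\cup\{y\}])-\varphi(S)\Big).
\]
So the bounded integrands in \eqref{comp} converge continuously at $\mu_S\otimes\ell$-almost every $(x,h)$. On $\{\eps<|h|\le1/\eps\}$ the measures $\nu^K_{vt}\otimes\theta_K^{-1}M_K$ converge weakly to $\mu_S\otimes\ell$, in probability. This part of \eqref{comp} therefore converges to the corresponding part of \eqref{gen}. Altogether,
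\[
\limsup_{K\to\infty}\Big|\frac{EH}s-\cA\varphi(S)\Big|\le C\limsup_{K\to\infty}\omega_K(\eps)+C\int_{|h|\notin(\eps,1/\eps]}(h^2\wedge1)\,\ell(dh).
\]
Letting $\eps\to0$ proves \eqref{onestep}.

\medskip\noindent{\bf Step 4.} Given finitely many times, choose a grid which contains them and has steps in $[s_K,2s_K]$. Let $\Xi^K$ be the step process which equals $\pi_K\nu^K_{t/(K\theta_K)}$ at each grid time $t$. Then $\Xi^K_0\to S_0$.

Let $O\subset\cS$ be a relatively compact open set containing $S_0$, and stop $\Xi^K$ when it leaves $O$. By \eqref{onestep} and the Markov property of $\nu^K$, for each $\varphi\in C^1_c(\cS)$ the stopped process
\[
\varphi(\Xi^K_t)-\int_0^t\cA\varphi(\Xi^K_s)\,ds
\]
is a martingale up to an error which tends to $0$ uniformly on bounded time intervals. Together with the constants, these test functions form a dense subalgebra of $C(\cS\cup\{\partial\})$. So the stopped processes are tight in the Skorokhod topology \cite[Theorems 3.9.1 and 3.9.4]{EK}. Any limit solves the martingale problem for $\cA$ until it leaves any open set with closure in $O$. By Theorem \ref{limit} (i), it has the law of $(S_t)$ up to that time.

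Since $\zeta=\infty$ a.s., letting $O$ increase to $\cS$ shows that $\Xi^K$ converges in law to $(S_t)$. The limit has no fixed times of discontinuity. At grid times $D(\nu^K_{t/(K\theta_K)},\mu_{\Xi^K_t})<\delta_K$ unless $\Xi^K_t=\partial$. This proves (i).

\medskip\noindent{\bf Step 5.} Suppose that $K\theta_K\log K\ge\lambda>0$ along a subsequence, and write $\bar b=\|b\|_\infty$. Let $Z_s=\frac1K\sum_j(u_j\wedge1)$, where $u_j$ is the distance from the trait of individual $j$ to that of its ancestor at time $0$. We have $E\langle\nu^K_s,1\rangle\le Ce^{\bar bs}$. By \eqref{m2},
\[
\frac d{ds}EZ_s\le\bar b\,EZ_s+C\sqrt{\theta_K}\,e^{\bar bs},\qquad\text{so}\qquad EZ_s\le Cs\sqrt{\theta_K}\,e^{\bar bs}.
\]
At $s=t/(K\theta_K)$ this is at most $Ct\,(\log K/(\lambda K))^{1/2}K^{\bar bt/\lambda}$, which tends to $0$ if $t<\lambda/(2\bar b)$. For such $t$, any weak limit of $\nu^K_{t/(K\theta_K)}$ along the subsequence is carried by $S_0$.

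On the other hand $f'_{S_0}\ne0$ on $S_0$, so $(S_t)$ jumps before time $t$ with positive probability. Each jump lowers $\cE$, and $\mu_{S_0}$ minimizes $\cE$ among the measures carried by $S_0$. Hence $P(S_t\not\subset S_0)>0$, which proves (ii). \hfill$\square$

\section{Concluding remarks}

With heavy-tailed mutations, the separation between ecological and evolutionary time does not require mutations to be rare. It is enough that the macroscopic ones are rare. The species then follow a pure jump dynamics, which may be followed through all branchings and extinctions. This gives an individual-based mechanism for the jump models which are fitted to trait evolution along phylogenies \cite{LSL}. It also bears on estimation: for $\alpha>1$, the index seen in the small jumps of a species is $\alpha-1$, and not the index $\alpha$ of the mutations.

Several questions are not settled here. When $K\theta_K\log K$ has a positive limit, macroscopic sweeps overlap, and a different limit process is needed. For symmetric steps and $\alpha>1$, we expect that the condition $\sigma_K\gg K^{-1/(\alpha-1)}$ can be relaxed, but Theorem \ref{speed} makes no use of cancellations between steps of opposite signs. It would also be of interest to restore the allometric demographies of \cite{JMW}, and to treat traits of higher dimension. Case (d) of Lemma \ref{mutation} and Step 2 of the proof of Theorem \ref{main} both rely on the order of the real line.

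\end{document}
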